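# Fractional Variational Iteration with Updated Multipliers: Global Convergence and Optimal Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The fractional variational iteration method uses a Lagrange multiplier that is fixed in advance. We show that for polynomial nonlinearities it converges only on a bounded time range, even when the solution is global. We then construct multipliers that are updated by explicit integrations. The resulting method converges from every initial guess, on the whole maximal interval of existence, at a doubly exponential rate. For right-hand sides with $p$ bounded derivatives it reaches accuracy $\varepsilon$ on $[0,T]$ with $O(T)+\log_p\log(1/\varepsilon)$ evaluations along trial curves. A matching lower bound holds for every deterministic method and every order of differentiation.

## 1 Introduction

The variational iteration method (VIM) of He [1], which grew out of the work of Inokuti, Sekine and Mura [2], improves a trial solution by adding a weighted integral of its residual. Wu [3] proposed to identify the weight, called the Lagrange multiplier, from the fractional derivative itself. His derivation uses a fractional product rule that does not hold in general [4]. Wu and Baleanu [5] later identified multipliers by the Laplace transform.

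Consider the equation $D^\beta u=f(t,u)$ of any order $\beta>0$, in the integral form

$$u=g+Kf(\cdot,u),\qquad (Kw)(t)=\int_0^t k(t-\tau)w(\tau)\,d\tau,\qquad k(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}, \tag{1}$$

where $g$ carries the initial data. The correction functional is

$$u_{n+1}(t)=u_n(t)+\int_0^t\lambda(t,\tau)\{D^\beta u_n(\tau)-f(\tau,u_n(\tau))\}\,d\tau. \tag{2}$$

The multipliers of [3], and those of [5] when no linear term is split off, have the form $\lambda=-\theta k(t-\tau)$ with a constant $\theta$. They give the relaxed Picard iteration

$$u_{n+1}=(1-\theta)u_n+\theta\,(g+Kf(\cdot,u_n)). \tag{3}$$

Convergence for fixed multipliers has been proved under contraction or Lipschitz hypotheses [6, 7], and for truncated multipliers in a linear test problem [8]. The typical error bound is $C^n/(n!)^\beta$; a recent abstract principle of this type is given in [9].

Multipliers that depend on the iterate have been studied for $\beta=1$ [10–12]. Their fractional counterpart is quasilinearization [13, 14]. It converges quadratically, but it needs lower and upper solutions and solves a linear fractional equation at every step. Ulm's method [15–17] avoids linear solves by Schulz's update of the inverse [18], and it converges when the starting guess is good enough. A similar update is used for formal power series [19].

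Two questions remain. Can explicit multipliers converge rapidly wherever the solution exists? How fast can any method be? We obtain the following answers.

* For polynomial nonlinearities, (3) cannot converge on arbitrarily long intervals (Proposition 1).
* With updated multipliers and a slowly relaxed truncation, the VIM converges doubly exponentially on every compact part of the maximal interval of existence (Theorem 1). It needs no global Lipschitz bound, convexity, linear solve or information about the solution.
* The least possible number of evaluations of $f$ along curves is $\Theta(T)+\log_p\log(1/\varepsilon)+O(1)$, and the new method attains it (Theorem 2).

The algebra of the update is that of Schulz and Ulm, and the weighted norms are Bielecki's [20]. The lower bound uses a resisting oracle [21] and a potential in the style of Erdős and Selfridge [22]. Double-logarithmic lower bounds are known in optimization [21, 23]. Lower bounds for initial value problems usually count finitely many functionals of $f$; see [24]. Bournez and Núñez [25] observe that Newton's method does not remove the dependence on the number of continuation steps. To our knowledge, Theorems 1 and 2 are new even for $\beta=1$.

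## 2 Properties of the Riemann–Liouville Integral

Let $X\ne\{0\}$ be a real Banach space and $p\ge2$ an integer. We assume that $g:[0,\infty)\to X$ is continuous, and that $f$ and its Fréchet derivatives in $u$ up to order $p$ are continuous on $[0,\infty)\times X$. Then (1) has a unique continuous solution on a maximal interval $[0,T_{\max})$. The following facts will be needed.

**(a) Initial data.** If $v=g+Kw$ with $w$ continuous, we write $D^\beta v=w$. For a Caputo equation, $g$ is the Taylor polynomial of the data. For the sequential equation $y^{(m\alpha)}=f(t,y)$ of [3], integrating $m$ times gives $\beta=m\alpha$ and $g=\sum_{j<m}y^{(j\alpha)}(0)t^{j\alpha}/\Gamma(1+j\alpha)$.

**(b) Weighted norms.** On $C([0,T];X)$ put $\|v\|_\gamma=\max_t e^{-\gamma t}|v(t)|$, and use the same symbol for operator norms. Then

$$\|K\|_\gamma\le\int_0^\infty e^{-\gamma t}k(t)\,dt=\gamma^{-\beta},\qquad \|v\|_\gamma\le\|v\|_\infty\le e^{\gamma T}\|v\|_\gamma. \tag{4}$$

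**(c) Composition.** Consider kernels that are continuous for $\tau<t$ and are $O((t-\tau)^{\beta-1})$ on bounded sets. Composing their Volterra operators gives a kernel of the same kind,

$$(a\star b)(t,\tau)=\int_\tau^t a(t,s)b(s,\tau)\,ds.$$

**(d) An unstable linear equation.** The solution of $y=K(y/2+h)$ is the convolution $y=\kappa*h$, where $\kappa(t)=t^{\beta-1}E_{\beta,\beta}(t^\beta/2)\ge k(t)$. The Laplace transform of $\kappa$ is $(s^\beta-\frac12)^{-1}$ [26]. With $\omega=2^{-1/\beta}$ we have

$$\kappa=\kappa_0+\kappa_1,\qquad \kappa_1\in L^1(0,\infty),\qquad c_1e^{\omega t}\le\kappa(t)\le c_2e^{\omega t}\quad(t\ge1), \tag{5}$$

where $c_1,c_2>0$ and $\kappa_0$ is a real-valued finite sum of complex exponentials.

To see this, move the inversion contour to two rays $\arg s=\pm\phi$, with $\pi/2<\phi<\pi$, that contain no pole. Let $\kappa_0$ be the sum of the residues $s_j^{1-\beta}e^{s_jt}/\beta$ at the points $s_j=\omega e^{2\pi ij/\beta}$ with $|2\pi j/\beta|<\phi$. The integral of $e^{st}$ over the rays vanishes, and $(s^\beta-\frac12)^{-1}+2=O(|s|^\beta)$ on them. Hence $\kappa_1=O(t^{-1-\beta})$. Near zero, $\kappa_1=\kappa-\kappa_0$ is integrable. The two-sided bound follows because $\kappa>0$ and $\operatorname{Re}s_j<\omega$ for $j\ne0$.

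**(e) Moment matching.** Let $V$ be the span of $1$ and the functions $\tau\mapsto\kappa_0(t-\tau)$, $t\in\mathbb R$. This space is finite-dimensional and translation invariant. There is $\eta\in(0,\frac12)$ with the following property. If $J$ is a unit interval and $E\subset J$ is open with measure $|E|\ge1-\eta$, then some continuous $h$ with compact support in $E$ satisfies

$$|h|\le2,\qquad \int_Jh\varphi=\int_J\varphi\quad\text{for all }\varphi\in V. \tag{6}$$

Indeed, take $J=(0,1)$ and an orthonormal basis $\varphi_1=1,\varphi_2,\dots$ of $V$ in $L^2(J)$. Choose a continuous $\chi$ with compact support in $E$ such that $0\le\chi\le1$ and $\int_J(1-\chi)\le2\eta$. The matrix $(\int\chi\varphi_i\varphi_j)$ equals $\mathrm{Id}+O(\eta)$, uniformly in $E$. For small $\eta$, the moment equations therefore have a solution $h=\chi\sum x_i\varphi_i$ with $x=(1,0,\dots,0)+O(\eta)$, and then $|h|\le2$.

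## 3 Variational Theory of the Multiplier

We vary (2) without restricting any term. For $\delta u_n=K\xi$ and $A(t)=f_u(t,u_n(t))$,

$$\delta u_{n+1}(t)=(K\xi)(t)+\int_0^t\lambda(t,\tau)\{\xi(\tau)-A(\tau)(K\xi)(\tau)\}\,d\tau.$$

By Fubini's theorem, this vanishes for all $\xi$ exactly when

$$\lambda(t,\tau)=-k(t-\tau)+\int_\tau^t\lambda(t,s)A(s)k(s-\tau)\,ds. \tag{7}$$

Thus the exact multiplier is the kernel of $-K(1-AK)^{-1}$. No product rule is involved.

Restricted variation sets $A=0$ and gives (3) with $\theta=1$. The multiplier of [3] is $(-1)^m(\tau-t)^{(m-1)\alpha}/\Gamma(1+(m-1)\alpha)$, placed under a fractional integral of order $\alpha$. Reading its numerator as the real quantity $-(t-\tau)^{(m-1)\alpha}$, we obtain (3) with $\theta=\Gamma(m\alpha)/[\Gamma(\alpha)\Gamma(1+(m-1)\alpha)]$. All these choices share one limitation.

**Proposition 1.** *Let $X=\mathbb R$, $\beta=m\alpha$ and $\theta\ne0$. Let $u_0=g$ be a polynomial in $z=t^\alpha$, and let $f=f(u)$ be a polynomial of degree $d\ge2$ with $f(g)\not\equiv0$. Then the set of $z\ge0$ at which the iterates (3) stay bounded has finite measure.*

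*Proof.* For $n\ge1$, $u_n$ is a polynomial in $z$ of degree $d_n\ge1$. Let $c_n$ be its leading coefficient, and let $c$ be that of $f$. Then

$$d_{n+1}=d\,d_n+m,\qquad c_{n+1}=\theta c\,c_n^d\,\frac{\Gamma(1+\alpha d\,d_n)}{\Gamma(1+\alpha d\,d_n+\beta)}. \tag{8}$$

So $d_n\asymp d^n$, and the logarithm of the quotient in (8) is $O(n)$. Consequently $d^{-n}\log|c_n|$ converges, and $\varrho=\limsup|c_n|^{-1/d_n}$ is finite.

Pólya's inequality [27] says that a monic polynomial of degree $D\ge1$ has modulus at most $Y$ on a subset of $\mathbb R$ of measure at most $4Y^{1/D}$. Hence $\{z:\sup_n|u_n|\le Y\}$ has measure at most $4(Y/|c_n|)^{1/d_n}$ for every $n\ge1$, and so at most $4\varrho$. Let $Y\to\infty$. ∎

We therefore keep $A$, but approach the solution of (7) gradually. Given continuous operator-valued functions $A_0,A_1,\dots$, define

$$S_n=1-A_nK,\qquad B_{-1}=1,\qquad R_n=1-S_nB_{n-1},\qquad B_n=B_{n-1}(1+R_n).$$

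Multiplying out gives

$$S_nB_n=1-R_n^2,\qquad R_0=A_0K,\qquad R_{n+1}=R_n^2+(A_{n+1}-A_n)KB_n. \tag{9}$$

Let $\lambda_n$ and $\rho_n$ be the kernels of $-KB_n$ and $R_n$. They are given explicitly by

$$\begin{cases}\lambda_{-1}(t,\tau)=-k(t-\tau),\qquad \rho_0(t,\tau)=A_0(t)k(t-\tau),\\ \lambda_n=\lambda_{n-1}+\lambda_{n-1}\star\rho_n,\\ \rho_{n+1}=\rho_n\star\rho_n-(A_{n+1}(t)-A_n(t))\lambda_n.\end{cases} \tag{10}$$

Each update takes two compositions of kernels. It is stable even when consecutive $A_n$ are far apart.

**Lemma 1.** *If $\|A_j\|_\infty\le\gamma^\beta/16$ for all $j\le n$, then*

$$\|R_n\|_\gamma\le\tfrac14,\qquad\|B_n\|_\gamma\le2,\qquad\|1-B_nS_n\|_\gamma\le2\|R_n\|_\gamma^2.$$

*Proof.* By (4), $\|A_jK\|_\gamma\le\frac1{16}$. So $\|S_j\|_\gamma\le\frac{17}{16}$, $\|S_j^{-1}\|_\gamma\le\frac{16}{15}$ and $\|R_0\|_\gamma\le\frac1{16}$. If $\|R_j\|_\gamma\le\frac14$, then (9) gives $\|B_j\|_\gamma\le\frac{17}{15}$ and, for $j<n$,

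$$\|R_{j+1}\|_\gamma\le\tfrac1{16}+\tfrac18\cdot\tfrac{17}{15}<\tfrac14.$$

The last assertion follows from $1-B_nS_n=S_n^{-1}R_n^2S_n$. ∎

## 4 Fractional Variational Iteration with Updated Multipliers

For a vector or operator $x$, define the truncation $[x]_M=x\min\{1,M/|x|\}$, with $[0]_M=0$. Choose levels $1\le M_0\le M_1\le\cdots$ and any $u_0=g+Kw_0$ with $w_0$ continuous. The method is

$$u_{n+1}(t)=u_n(t)+\int_0^t\lambda_n(t,\tau)\{D^\beta u_n(\tau)-F_n(\tau)\}\,d\tau, \tag{11}$$

with $\lambda_n$ from (10). Equivalently, $u_n=g+Kw_n$ and $w_{n+1}=w_n-B_n(w_n-F_n)$, so no fractional derivative has to be computed. In the basic case $p=2$ we take

$$F_n=[f(t,u_n)]_{M_n(1+|u_n|)},\qquad A_n=[f_u(t,u_n)]_{M_n}.$$

For general $p$, one evaluation of $f$ serves for $r=\lceil\log_2p\rceil$ steps. Put $n'=r\lfloor n/r\rfloor$, and let $P_n(t,\cdot)$ be the Taylor polynomial of degree $p-1$ of $f(t,\cdot)$ at $u_{n'}(t)$. Pointwise in $t$, we take

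$$\begin{aligned}F_n&=[f(t,u_{n'})]_{M_n(1+|u_{n'}|)}+[P_n(t,u_n)-f(t,u_{n'})]_{M_n|u_n-u_{n'}|},\\ A_n&=[\partial_uP_n(t,u_n)]_{M_n}.\end{aligned} \tag{12}$$

For $p=2$ this is the previous choice. All iterates are continuous on $[0,\infty)$, and their values on $[0,T]$ depend only on the data on $[0,T]$.

**Theorem 1.** *Let $u$ solve (1) on $[0,T]$, and let $M_*$ satisfy $|f(t,u(t))|\le M_*(1+|u(t)|)$ and $|f_u(t,u(t))|\le M_*$ there. Suppose that $M_n=o(n^\beta)$ and that $M_n\ge M_*+1$ for large $n$. Then for every $w_0$ there is $N_0$ such that*

$$\max_{[0,T]}|u_n-u|\le\exp\big(-p^{\lfloor n/r\rfloor-N_0}\big)\qquad(n\ge rN_0). \tag{13}$$

*In particular, the single choice $M_n=(n+1)^{\beta/2}$ gives (13) for every equation, every $w_0$ and every $T<T_{\max}$.*

*Proof.* Let $n_0$ be a multiple of $r$ with $M_{n_0}\ge M_*+1$, and consider $n\ge n_0$. Put

$$w=f(\cdot,u),\qquad e_n=w_n-w,\qquad Q_n=F_n-w-A_n(u_n-u),$$

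and $\mu_n=\max\{|u_n-u|,|u_{n'}-u|\}$. Since $u_n-u=Ke_n$, we have $w_n-F_n=S_ne_n-Q_n$. Therefore

$$e_{n+1}=(1-B_nS_n)e_n+B_nQ_n. \tag{14}$$

*Step 1. Estimates near the solution.* The graph of $u$ is compact. So there are $H\ge1$ and $0<\delta\le1/(M_*+3H)$ such that $|\partial_u^jf(t,x)|\le H$ for $1\le j\le p$ and $|x-u(t)|\le\delta$.

Suppose that $\mu_n(t)\le\delta$. For $|x-u(t)|\le\mu_n(t)$, Taylor's formula and $2^j/j!\le2$ give

$$|P_n(t,x)-f(t,x)|\le2H\mu_n^p,\qquad|\partial_uP_n(t,x)-f_u(t,x)|\le2H\mu_n^{p-1}. \tag{15}$$

Hence $|\partial_uP_n|\le M_*+3H\delta\le M_*+1$ on this ball. Also

$$|f(t,u_{n'})|\le M_*(1+|u_{n'}|)+(M_*+H)\delta\le(M_*+1)(1+|u_{n'}|).$$

So at such $t$, none of the truncations in (12) acts if the level is at least $M_*+1$.

*Step 2. Global convergence.* There is $L\ge1$, independent of $n$, such that

$$\big|[f(t,x)]_{M_n(1+|x|)}-w(t)\big|\le LM_n|x-u(t)|\qquad(x\in X). \tag{16}$$

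For $|x-u|\le\delta$ the truncation does not act, and the left side is at most $H|x-u|$. Otherwise it is at most $M_n(2+2|u|+|x-u|)$. Thus $L=H+1+(2+2\|u\|_\infty)/\delta$ will do.

By (12) and (16), $|Q_n|\le(L+3)M_n\mu_n$. Define $\gamma_n$ by $\gamma_n^\beta=16(L+3)M_n$. For $\gamma\ge\gamma_n$, Lemma 1, (4) and (14) give

$$\|e_{n+1}\|_\gamma\le\tfrac14\max\{\|e_n\|_\gamma,\|e_{n'}\|_\gamma\}. \tag{17}$$

Apply (17) to all steps from $n_0$ to $n$, with the one weight $\gamma_n$. We obtain

$$\|e_n\|_\infty\le e^{\gamma_nT}4^{-(n-n_0)/r}\|e_{n_0}\|_\infty.$$

This tends to zero because $\gamma_n=o(n)$. So $u_n\to u$ uniformly on $[0,T]$.

*Step 3. Order of convergence.* Let $n_1\ge n_0$ be a multiple of $r$ with $\|u_n-u\|_\infty\le\delta$ for all $n\ge n_1$. By Step 1, replacing $M_n$ by $\min\{M_n,M_{n_1}\}$ does not change the iteration on $[0,T]$. Hence Lemma 1 and (17) hold for all $n\ge n_1$ with the fixed weight $\gamma=\gamma_{n_1}$.

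For these $n$ put $a_n=e^{\gamma T}\|e_n\|_\gamma$ and $s_n=\|R_n\|_\gamma^2$. By (4) and (17),

$$\|u_n-u\|_\infty\le a_n\le a_{n'},\qquad a_{n+1}\le a_{n'},\qquad a_n\to0.$$

From (15) we get, pointwise,

$$|Q_n|\le H|u_n-u|^2+4H\mu_n^p,\qquad|A_n-f_u(t,u)|\le H|u_n-u|+2H\mu_n^{p-1}.$$

Insert these bounds in (14) and (9), and use $\|KB_n\|_\gamma\le1$. This gives

$$\begin{aligned}a_{n+1}&\le2s_na_n+2Ha_n^2+8Ha_{n'}^p,\\ \|R_{n+1}\|_\gamma&\le s_n+H(a_n+a_{n+1}+4a_{n'}^{p-1}).\end{aligned} \tag{18}$$

Once $a_{n'}\le1$, it follows that

$$\|R_{n+1}\|_\gamma\le\tfrac14\|R_n\|_\gamma+6Ha_{n'}. \tag{19}$$

Thus $z_n=\max\{a_n,s_n\}\to0$.

Let $n\ge n_1$ be a multiple of $r$ with $z_n\le1$. We claim that $z_{n+i}=O(z_n^{\min\{2^i,p\}})$ for $0\le i\le r$, with constants depending only on $H$ and $p$. If this holds for some $i<r$ with exponent $q$, then (18) gives

$$a_{n+i+1}=O(z_n^{2q}+z_n^p),\qquad s_{n+i+1}=O(z_n^{2q}+z_n^{2p-2}).$$

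Since $2p-2\ge p$, the claim follows by induction. As $2^r\ge p$, we conclude that $z_{n+r}\le C_0z_n^p$ with $C_0=C_0(H,p)\ge1$.

Choose $N_0\ge n_1/r$ with $C_0z_{rN_0}\le e^{-1}$. Since $C_0z_{n+r}\le(C_0z_n)^p$, we get $z_{rN}\le\exp(-p^{N-N_0})$ for $N\ge N_0$. Together with $a_n\le a_{n'}$, this proves (13). ∎

The proof uses only the linearity of $K$ and (4). So the operator form of the method also applies to mild solutions of $D^\beta u=\mathcal Au+f(t,u)$, where $0<\beta\le1$ and $\mathcal A$ generates a contraction semigroup. One replaces $k(t)$ by $t^{\beta-1}E_{\beta,\beta}(t^\beta\mathcal A)$, whose norm is at most $k(t)$ by subordination [28].

We now compare (11) with all other methods. Let $g=0$, and let $\mathcal F_p$ be the class of $f$ satisfying

$$|f(t,0)|\le1,\qquad|\partial_u^jf(t,x)|\le1\quad(1\le j\le p)\qquad\text{for all }t,x.$$

A *method with $N$ evaluations* assigns to each $f\in\mathcal F_p$ continuous curves $v_1[f],\dots,v_{N+1}[f]:[0,T]\to X$. The last curve is the output. The only requirement is that, for $0\le j\le N$,

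$$v_{j+1}[\tilde f]=v_{j+1}[f]\quad\text{if }\tilde f=f\text{ near the graphs of }v_1[f],\dots,v_j[f]. \tag{20}$$

Such a method may use all existing derivatives of $f$ along all earlier curves, and may solve any auxiliary equation at no cost. The definition covers Picard iteration, the VIM with any multiplier computed from these data, quasilinearization, and methods with memory. Let $\mathcal N(T,\varepsilon)$ be the least $N$ for which some method has uniform error at most $\varepsilon$ on $[0,T]$ for all $f\in\mathcal F_p$.

**Theorem 2.** *There are $c,C,\varepsilon_0>0$, depending only on $\beta$ and $p$, such that for all $T\ge1$ and $0<\varepsilon\le\varepsilon_0$,*

$$cT+\log_p\log\frac1\varepsilon-C\ \le\ \mathcal N(T,\varepsilon)\ \le\ CT+\log_p\log\frac1\varepsilon. \tag{21}$$

*The upper bound is attained by (10)–(12) with $w_0=0$ and $M_n\equiv2$.*

*Proof of the upper bound.* In the proof of Theorem 1 we may take $M_*=H=1$, $\delta=\frac14$ and $n_0=0$. The truncation in (16) never acts, so we may take $L=1$ and $\gamma^\beta=128$. From $|w|\le1+|Kw|$ we get $\|e_0\|_\gamma=\|w\|_\gamma\le2$. Hence $a_n\le2e^{\gamma T}4^{-n/r}$.

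We can therefore choose $n_1=O(T)$ with $a_n\le4^{-1-(n-n_1)/r}$ for $n\ge n_1$. By (19) and $\|R_{n_1}\|_\gamma\le\frac14$, the condition $C_0z_n\le e^{-1}$ is reached after a further number of steps that depends only on $p$. Thus $N_0=O(T)$, uniformly on $\mathcal F_p$.

The iterate $u_{rN}$ uses $f$ only along the $N$ curves $u_0,u_r,\dots,u_{r(N-1)}$. So (13) gives the upper bound.

*Proof of the lower bound.* It suffices to treat $X=\mathbb R$. In general, choose a vector $x_0$ and a functional $x^*$ with $|x_0|=|x^*|=x^*(x_0)=1$, use right-hand sides $f(t,x^*(x))x_0$, and apply $x^*$ to the curves.

We build $f$ from $x/2$ by adding bumps that the method has not yet seen. The first stage uses up a number of evaluations proportional to $T$. The second limits the gain from each remaining evaluation.

*Step 1. A tree of separated trajectories.* Fix a smooth $\psi$ with support in $(-1,1)$ and $\psi=1$ on $[-\frac12,\frac12]$. Fix $\sigma>0$ such that

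$$2\sigma\max_{0\le j\le p}\|\psi^{(j)}\|_\infty\le\frac12,\qquad3\sigma\Big(\|\kappa_1\|_{L^1}+\int_0^1\kappa\Big)\le\frac14. \tag{22}$$

Fix an integer $q\ge2+4/\eta$, with $\eta$ from (e). For $\Delta\ge2$ let $J_\ell=(\ell\Delta,\ell\Delta+1)$. To each word $b=(b_0,\dots,b_{\ell-1})\in\{1,\dots,q\}^\ell$, of length $|b|=\ell\ge0$, attach the function

$$U_b(t)=\sum_{i<\ell}\frac{\sigma b_i}{q}\int_{J_i}\kappa(t-\tau)\,d\tau,\qquad t\in J_\ell.$$

By (5), the $i$th integral lies between $c_3e^{\omega(\ell-i)\Delta}$ and $c_4e^{\omega(\ell-i)\Delta}$, where $c_3,c_4>0$ depend only on $\beta$. If two words $b,b'$ of length $\ell$ first differ at position $i$, then

$$|U_b-U_{b'}|\ge\sigma e^{\omega(\ell-i)\Delta}\Big(\frac{c_3}{q}-\frac{c_4}{e^{\omega\Delta}-1}\Big)>4\quad\text{on }J_\ell, \tag{23}$$

provided $\Delta=\Delta(\beta,p)$ is large enough. Fix such a $\Delta$ and put $\nu=\lfloor(T-1)/\Delta\rfloor$, so that $J_0,\dots,J_\nu\subset[0,T]$.

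For a curve $v$ and $|b|\le\nu$, let $W_v(b)$ be the measure of $\{t\in J_{|b|}:|v(t)-U_b(t)|\le2\}$. By (23), $\sum_{|b|=\ell}W_v(b)\le1$ for each $\ell$. Define the potential

$$\Phi_v(b)=\sum_{b'}2^{|b|-|b'|}W_v(b'),$$

where $b'$ runs over the words of length at most $\nu$ that begin with $b$, including $b$ itself. Write $bj$ for $b$ followed by the letter $j$. Then

$$W_v(b)\le\Phi_v(b)\le2,\qquad\text{and}\qquad\sum_{j=1}^q\Phi_v(bj)\le2\Phi_v(b)\ \text{ if }|b|<\nu. \tag{24}$$

*Step 2. The first $\nu$ evaluations.* Take a method with $N\ge\nu$ evaluations. For $\ell=0,\dots,\nu$ we construct words $b^\ell=(b_0,\dots,b_{\ell-1})$ and functions

$$f_\ell(t,x)=\frac x2+\sum_{i<\ell}\frac{\sigma b_i}{q}h_i(t)\,\psi(x-U_{b^i}(t)).$$

Here $h_i$ has compact support in $J_i$ and satisfies (6) on $J_i$. We require that the curves $v_j=v_j[f_\ell]$ satisfy

$$\sum_{j\le\ell}\Phi_{v_j}(b^\ell)\le\eta. \tag{25}$$

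For $\ell=0$ the sum is empty. Assume (25) for some $\ell<\nu$. Including the next curve $v_{\ell+1}[f_\ell]$ raises the sum by at most $2$. By (24), some letter $b_\ell$ gives

$$\sum_{j\le\ell+1}\Phi_{v_j}(b^{\ell+1})\le\frac{2(\eta+2)}q\le\eta.$$

By (24) and (25), the open set of $t\in J_\ell$ where $|v_j-U_{b^\ell}|>2$ for all $j\le\ell$ has measure at least $1-\eta$. Choose $h_\ell$ by (e), with support in this set. The support of $f_{\ell+1}-f_\ell$ is then compact and misses the graphs of $v_1,\dots,v_\ell$. By (20), the curves $v_1,\dots,v_{\ell+1}$ are the same for $f_{\ell+1}$ as for $f_\ell$. This completes the induction.

Put $y_0=\kappa*\sum_{i<\nu}(\sigma b_i/q)h_i$. By (6), the contribution of $\kappa_0$ to $y_0-U_{b^\ell}$ from each earlier interval $J_i$ cancels. Hence (22) gives

$$|y_0-U_{b^\ell}|\le3\sigma\|\kappa_1\|_{L^1}+2\sigma\int_0^1\kappa\le\frac14\quad\text{on }J_\ell,\qquad 0\le\ell\le\nu.$$

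So each factor $\psi$ equals $1$ along $y_0$, and by (d), $y_0$ solves (1) for $f_\nu$. By (25), there is an open set $E_0\subset J_\nu$ with $|E_0|\ge\frac12$ on which $|v_j-y_0|>1$ for all $j\le\nu$. Note that $f_\nu(t,x)=x/2$ for $t\ge\nu\Delta$.

*Step 3. The remaining evaluations.* Put

$$m_i=\frac{4^{-i}}2,\qquad\delta_0=1,\qquad\delta_{i+1}=\frac{\sigma2^{-i}(m_i/8)^{\beta+1}}{3\Gamma(\beta)}\,\delta_i^p. \tag{26}$$

For $0\le i\le N+1-\nu$ we construct $f_{\nu+i}$, its solution $y_i$, and an open set $E_i\subset J_\nu$ with these properties:

1. $f_{\nu+i}=f_\nu$ for $t\notin J_\nu$. For $t\in J_\nu$, the function $f_{\nu+i}(t,x)-x/2$ is constant in $x$ on $|x-y_i(t)|\le\delta_i$.
2. $\delta_i\le1$, $|E_i|\ge m_i$, and $|v_j[f_{\nu+i}]-y_i|>\delta_i$ on $E_i$ for all $j\le\nu+i$.

Step 2 gives the case $i=0$. Given the case $i\le N-\nu$, cut $E_i$ at one time into an earlier open part $E'$ and a later open part $E''$ of equal measure. Choose a continuous $\chi$ with compact support in $E'$ such that $0\le\chi\le1$ and $\int\chi\ge m_i/4$. Set

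$$\tilde f=f_{\nu+i}+\sigma2^{-i}\delta_i^p\,\chi(t)\,\psi\Big(\frac{x-y_i(t)}{\delta_i}\Big),\qquad\tilde y=y_i+\sigma2^{-i}\delta_i^p\,\kappa*\chi.$$

By (22), $0\le\tilde y-y_i\le\delta_i/4$ on $J_\nu$. Before $J_\nu$ the two functions coincide, and after $J_\nu$ the right-hand side is $x/2$. Property 1 and (d) therefore show that $\tilde y$ solves (1) for $\tilde f$.

Let $t\in E''$. At least $m_i/8$ of the mass of $\chi$ lies where $m_i/8\le t-\tau\le1$. There $\kappa(t-\tau)\ge(m_i/8)^\beta/\Gamma(\beta)$. Hence

$$\tilde y-y_i\ge3\delta_{i+1}\quad\text{on }E'',$$

and in particular $\delta_{i+1}\le\delta_i/12$.

By property 2 and (20), the curves $v_1,\dots,v_{\nu+i+1}$ are the same for $\tilde f$ and $f_{\nu+i}$. At each point of $E''$, the last of these curves is more than $\delta_{i+1}$ away from at least one of $y_i$ and $\tilde y$. For one of the two, this happens on an open set $E_{i+1}\subset E''$ of measure at least $m_i/4$. Call that solution $y_{i+1}$ and its right-hand side $f_{\nu+i+1}$.

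On $E_{i+1}$ the earlier curves remain more than $3\delta_i/4$ away from $y_{i+1}$, so property 2 persists. Property 1 persists because $|x-y_{i+1}|\le\delta_{i+1}$ implies $|x-y_i|\le\delta_i/2$ on $J_\nu$.

*Step 4. Counting.* At any time $t$, the $x$-derivatives of a given order $0,\dots,p$ of all added terms sum to at most $\frac12$ in modulus. This follows from (22), $|h_i|\le2$ and $\delta_i\le1$. So all the functions constructed belong to $\mathcal F_p$.

By (26), $\log(1/\delta_{i+1})\le p\log(1/\delta_i)+O(i+1)$. Hence $\delta_i\ge\exp(-C_1p^i)$ for some $C_1=C_1(\beta,p)\ge1$. Property 2 with $i=N+1-\nu$ shows that, for $f_{N+1}$, the output has error greater than

$$\exp(-C_1p^{N+1-\nu}).$$

A method with fewer than $\nu$ evaluations can be padded to one with $\nu$ by repeating its output. Its error therefore exceeds $\varepsilon_0=\exp(-C_1p)$. For $\varepsilon\le\varepsilon_0$ it follows that

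$$\mathcal N(T,\varepsilon)\ge\nu-1-\log_pC_1+\log_p\log(1/\varepsilon).$$

Since $\nu\ge T/\Delta-2$, this proves (21). ∎

For comparison, apply (3) with $\theta=1$ and $u_0=0$ to $f=1+u\in\mathcal F_p$. The error at $T=1$ is at least $1/\Gamma(1+(n+1)\beta)$. That method needs at least of order $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ evaluations, which is exponentially more than (21).

We finish with three examples, all with $p=2$ and $w_0=0$. The first two are the equations treated in [3].

**Example 1.** Consider $\partial_t^\alpha u=\mathcal Au=u_{xx}+(xu)_x$ with $u(x,0)=x^2$ and $0<\alpha\le1$. The space $X=\operatorname{span}\{1,x^2\}$ is invariant, and $\mathcal A^jx^2=3^j(1+x^2)-1$. With $M_n\ge|\mathcal A|$ no truncation acts. Then (9) and (14) give $R_n=(\mathcal AK)^{2^n}$ and $e_{n+1}=R_n^2e_n$. Therefore

$$u_n(x,t)=\sum_{j=0}^{2^{n+1}-2}\frac{\big(3^j(1+x^2)-1\big)\,t^{j\alpha}}{\Gamma(1+j\alpha)}.$$

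The first three iterates are the 2nd, 6th and 14th iterates of [3].

**Example 2.** Consider $u^{(2\alpha)}=u^2+1$ with $u(0)=0$ and $u^{(\alpha)}(0)=1$. Write $\varphi_j=t^{j\alpha}/\Gamma(1+j\alpha)$. Then $\beta=2\alpha$, $g=\varphi_1$, $K\varphi_j=\varphi_{j+2}$, and $\varphi_1\varphi_j=b_j\varphi_{j+1}$ with

$$b_j=\frac{\Gamma(1+(j+1)\alpha)}{\Gamma(1+\alpha)\Gamma(1+j\alpha)}.$$

Without truncation, every iterate is a polynomial in $t^\alpha$. The first is

$$u_1=\varphi_1+\varphi_2+b_1\varphi_4+2b_2\varphi_5+2b_1b_4\varphi_7.$$

Here the truncation can be omitted. The residual $\zeta_n=1+u_n^2-w_n$ satisfies

$$u_{n+1}-u_n=KB_n\zeta_n,\qquad\zeta_{n+1}=R_n^2\zeta_n+(KB_n\zeta_n)^2.$$

By (9) and induction, $R_n$ and $B_n$ preserve positivity, $\zeta_n\ge0$, and $u_n$ increases. Hence $u_n-u\le K((u_n+u)(u_n-u))$. Taking positive parts and using (4) with large $\gamma$ gives $0\le u_n\le u$ on $[0,T]$ for each $T<T_{\max}$.

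On $[0,T]$ the iterates thus coincide with those for a large constant level $M_n$. By Theorem 1, these explicit polynomials increase to $u$ on all of $[0,T_{\max})$, with error at most $\exp(-2^{n-N_0(T)})$ on $[0,T]$ for $n\ge N_0(T)$.

**Example 3.** Consider $D^\alpha u=-u^2$ with $u(0)=1$ and $0<\alpha\le1$. An equivalent form is

$$u=E_\alpha(-2t^\alpha)+\big(t^{\alpha-1}E_{\alpha,\alpha}(-2t^\alpha)\big)*(2u-u^2).$$

Both Mittag-Leffler functions are nonnegative, and the kernel has integral $(1-E_\alpha(-2t^\alpha))/2$ over $(0,t)$ [26]. The right side therefore preserves $0\le u\le1$, and on this set it is a contraction in a weighted norm. So the solution is global.

For the method of [3], Eq. (8) gives $d_n=2^n-1$. Since $\Gamma(x+\alpha)\le x^\alpha\Gamma(x)$, it also gives $|c_{n+1}|\ge2^{-\alpha(n+1)}c_n^2$, with $c_0=1$. Thus $|c_n|\ge4^{-\alpha2^n}$ and $\varrho\le4^\alpha$.

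By the proof of Proposition 1, those iterates are unbounded on a subset of $[0,T]$ of positive measure whenever $T>4^{1+1/\alpha}$. For $\alpha=1$ this means $T>16$, although $u=1/(1+t)$. The iteration (11) with $M_n=(n+1)^{\alpha/2}$ converges doubly exponentially on every $[0,T]$.

## 5 Conclusion

Updating the Lagrange multiplier by (10) keeps the fractional VIM explicit and raises its rate from factorial to doubly exponential. With a slowly relaxed truncation, the method converges on the whole maximal interval of existence. Its number of evaluations is optimal, up to a constant factor in the term depending on $T$ and an additive constant in the term depending on $\varepsilon$.

Theorem 2 concerns deterministic methods and a class with no prescribed modulus of continuity in $t$. It counts evaluations along curves, and does not measure the arithmetic cost of the integrations.

## References

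[1] J.-H. He, Variational iteration method – a kind of non-linear analytical technique: some examples, Int. J. Non-Linear Mech. 34 (1999) 699–708.

[2] M. Inokuti, H. Sekine, T. Mura, General use of the Lagrange multiplier in nonlinear mathematical physics, in: Variational Methods in the Mechanics of Solids, Pergamon, 1978.

[3] G.-C. Wu, Fractional variational iteration method for fractional nonlinear differential equations, arXiv:1007.1910.

[4] V. E. Tarasov, No violation of the Leibniz rule. No fractional derivative, Commun. Nonlinear Sci. Numer. Simul. 18 (2013) 2945–2948.

[5] G.-C. Wu, D. Baleanu, Variational iteration method for fractional calculus – a universal approach by Laplace transform, Adv. Difference Equ. 2013:18.

[6] Z. M. Odibat, A study on the convergence of variational iteration method, Math. Comput. Modelling 51 (2010) 1181–1192.

[7] S. Yang, A. Xiao, H. Su, Convergence of the variational iteration method for solving multi-order fractional differential equations, Comput. Math. Appl. 60 (2010) 2871–2879.

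[8] P. Drábek, S. B. Robinson, S. Gholizadeh Siahmazgi, On the convergence of the variational iteration method for Klein–Gordon problems with variable coefficients II, arXiv:2407.14423.

[9] J. Wei, J. Hu, G. Lv, C. Yuan, An abstract Picard principle with fractional-factorial convergence and applications to stochastic equations, arXiv:2612.04230.

[10] D. K. Salkuyeh, A. Tavakoli, Interpolated variational iteration method for initial value problems, arXiv:1507.01306.

[11] E. Scheiber, On the convergence of the variational iteration method, arXiv:1509.01779.

[12] X. Wang, S. N. Atluri, A unification of the concepts of the variational iteration, Adomian decomposition and Picard iteration methods; and a local variational iteration method, Comput. Model. Eng. Sci. 111 (2016).

[13] J. Vasundhara Devi, F. A. McRae, Z. Drici, Generalized quasilinearization for fractional differential equations, Comput. Math. Appl. 59 (2010) 1057–1062.

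[14] A. Yakar, Initial time difference quasilinearization for Caputo fractional differential equations, Adv. Difference Equ. 2012:92.

[15] S. Ulm, On iterative methods with successive approximation of the inverse operator, Izv. Akad. Nauk Est. SSR 16 (1967) 403–411.

[16] O. H. Hald, On a Newton–Moser type method, Numer. Math. 23 (1975) 411–426.

[17] J. M. Gutiérrez, M. A. Hernández, N. Romero, A note on a modification of Moser's method, J. Complexity 24 (2008) 185–197.

[18] G. Schulz, Iterative Berechnung der reziproken Matrix, Z. Angew. Math. Mech. 13 (1933) 57–59.

[19] A. Bostan, F. Chyzak, F. Ollivier, B. Salvy, É. Schost, A. Sedoglavic, Fast computation of power series solutions of systems of differential equations, Proc. SODA, 2007.

[20] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, Bull. Acad. Polon. Sci. 4 (1956) 261–264.

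[21] A. S. Nemirovsky, D. B. Yudin, Problem Complexity and Method Efficiency in Optimization, Wiley, 1983.

[22] P. Erdős, J. L. Selfridge, On a combinatorial game, J. Combin. Theory Ser. A 14 (1973) 298–301.

[23] Y. Arjevani, O. Shamir, R. Shiff, Oracle complexity of second-order methods for smooth convex optimization, Math. Program. 178 (2019) 327–360.

[24] B. Kacewicz, Asymptotically tight worst case complexity bounds for initial-value problems with nonadaptive information, arXiv:1709.09951.

[25] O. Bournez, A. Núñez, Relating the computational and logical difficulty of solving ODEs: from polynomial to discontinuous right-hand sides, arXiv:2605.07128.

[26] R. Gorenflo, A. A. Kilbas, F. Mainardi, S. V. Rogosin, Mittag-Leffler Functions, Related Topics and Applications, Springer, 2014.

[27] M. Aigner, G. M. Ziegler, Proofs from THE BOOK, Springer, chapter "A theorem of Pólya on polynomials".

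[28] Y. Zhou, F. Jiao, Existence of mild solutions for fractional neutral evolution equations, Comput. Math. Appl. 59 (2010) 1063–1077.
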